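\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\N}{\mathbb{N}}

\title{Geodetic Graphs with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em geodetic} if every two of its vertices are joined by exactly one shortest path. In 1962 Ore asked for a description of these graphs. The question reduces to $2$-connected graphs, and in 1968 Stemple and Watkins settled the planar case, where only odd cycles and certain subdivisions of $K_4$ occur. We show that the answer has the same form in every proper minor-closed class. A $2$-connected geodetic graph with no $K_t$ minor has at most $2^{O(t^3\log^2 t)}$ vertices of degree at least $3$. It follows that the $2$-connected geodetic graphs in any proper minor-closed class are subdivisions of finitely many graphs, with edge lengths given by finitely many linear formulas.
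\end{abstract}

\section{Introduction}
How strongly do the geodesics of a graph restrict its shape? Cizma and Linial \cite{CL} studied this question through consistent path systems. They found that the graphs in which every such system comes from edge weights are very special. In particular, the large $2$-connected ones are planar, and a much finer description appears in \cite{CCL}. Behind their work stands an older problem, in which no weights may be chosen. Ore \cite{Ore} called a graph {\em geodetic} if its shortest paths are unique, and asked which graphs have this property. In the language of \cite{CL}, these are the graphs in which constant weights strictly induce a path system.

A connected graph is geodetic if and only if all its blocks are, so Ore's problem concerns $2$-connected geodetic graphs, or {\em geodetic blocks}. Many constructions are known (e.g., \cite{Pl,PS,BB,EL,StW}), but there are few structure theorems. Stober and Wei{\ss} \cite{StW} list only two classes for which the problem has been treated successfully. One is the graphs of diameter two \cite{St1}, which are closely tied to finite geometries. The other is the planar graphs, where Stemple and Watkins \cite{SW} proved that every geodetic block is an odd cycle or a subdivision of $K_4$.

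Here we show that the finiteness in the planar theorem requires nothing more than an excluded minor. Our results are as follows:
\begin{itemize}
\item Complicated geodetic blocks have large clique minors: A geodetic block with no $K_t$ minor has at most $2^{O(t^3\log^2t)}$ vertices of degree at least $3$, Theorem~\ref{thm:main}. So only finitely many geodetic blocks, up to homeomorphism, embed in a given surface or have a given treewidth.
\item Along a single geodesic the bound is polynomial: It has only $O(t^3\log t)$ such vertices, Theorem~\ref{thm:main}.
\item Ore's problem has a finite answer in every proper minor-closed class: The geodetic blocks in the class form finitely many linearly parametrized families of subdivisions, Theorem~\ref{thm:families}.
\item In every such class, geodetic graphs can be recognized in linear time, Theorem~\ref{thm:alg}.
\end{itemize}

The closest general result that we know is due to Etgar and Linial \cite{EL}, who proved that a geodetic block of minimum degree at least $3$ is $3$-connected. They asked how large its diameter can be. By Theorem~\ref{thm:main}, the diameter is at most polynomial in the order of the largest clique minor. Our proofs revolve around isometric cycles. Their importance for geodetic graphs was brought out by Elder and Piggott \cite{EP} and by Elder, Gardam, Piggott, Spriano and Townsend \cite{EGPST}, from whom we take Lemma~\ref{lem:tie}. The latter paper also considers nested isometric cycles through a common edge, in infinite graphs with many symmetries. We assume no symmetry, and we have no control over the lengths of the cycles.

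Our main tool, Lemma~\ref{lem:tetra}, completes an isometric cycle to a subdivided $K_4$ whose four triangles are all isometric. We use it to build large minors in two different ways. Section~\ref{sec:circle} starts from an isometric cycle that branches many times, and Section~\ref{sec:cover} from a geodesic that cannot be covered by few isometric cycles.

\subsubsection*{What remains open:} We do not solve Ore's problem for unrestricted graphs. The finite lists that we obtain are computable for $K_t$-minor-free graphs and for each surface, but we do not write them out. The exponential bound is probably far from the truth, as the best lower bound that we give is quadratic in $t$.

\section{Definitions}
Graphs are finite and simple unless we call them multigraphs. We regard a connected graph $G$ as a metric space in which each edge is a segment of length $1$, and we write $d$ for the distance. So a {\em point} of $G$ is a vertex or an interior point of an edge. A {\em midpoint} is the middle point of an edge, and a {\em geodesic} is a shortest path between two points.

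Let $G$ be geodetic, i.e., let any two {\em vertices} $u,v$ be joined by a unique geodesic, denoted $[u,v]$.
\begin{itemize}
\item The geodesics from a vertex $u$ to all other vertices form a spanning tree $T_u$. These trees are the {\em tree system} of \cite{CL}. The midpoints of the edges outside $T_u$ are the {\em tie points} of $u$.
\item A {\em circle} is an isometric cycle, i.e., a cycle $C$ that contains $[u,v]$ for all vertices $u,v$ of $C$. We denote half of its length by $h(C)$. A {\em half} of $C$ is an arc of length $h(C)$, and its two ends are {\em antipodes} of each other in $C$.
\item As in \cite{CL}, a vertex is {\em essential} if its degree is at least $3$.
\end{itemize}
Two graphs are {\em homeomorphic} if they are subdivisions of the same multigraph. A minor-closed class is {\em proper} if it omits some graph, and hence some $K_t$.

For $t\ge4$ we let $\mu=\mu(t)\ge1$ be the least number such that $|E(H)|\le\mu|V(H)|$ for every graph $H$ with no $K_t$ minor. Kostochka \cite{Ko} and Thomason \cite{Th} proved that
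\begin{equation}\label{eq:KT}
\mu(t)=O(t\sqrt{\log t}).
\end{equation}

\section{Some Examples}\label{sec:examples}
Odd cycles, complete graphs and the Petersen graph are geodetic. Assign an integer $n_u\ge0$ to every vertex $u$ of $K_n$, $n\geq 4$, and replace each edge $uv$ by a path of length $1+n_u+n_v$. The resulting graph is geodetic \cite{Pl}, and every geodetic subdivision of $K_n$ has this form \cite{St2}. So there are infinitely many geodetic blocks even in the plane, and finiteness can hold only up to homeomorphism.

The next example is a case of a construction from \cite{PS}. Take a Steiner triple system on $n\ge7$ elements. Form a graph with a vertex for each element $x$, and a vertex $(x,B)$ for each triple $B$ that contains $x$. Join $x$ to $(x,B)$, and join $(x,B)$ to $(y,B)$ for $x\ne y$. This is a geodetic block with $\binom{n+1}{2}$ vertices, all of them essential. Its cycle space has dimension $\binom{n-1}{2}$, so it has no $K_{n+1}$ minor. Hence the bound in our main theorem must be at least quadratic in $t$.

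The hypothesis of the theorem leaves little room for weakening. Large wheels are planar and $3$-connected, and they have at most two geodesics between any two vertices. Also, generic edge weights make the geodesics between vertices unique in any connected graph. What matters for us is that uniqueness holds at the subdividing vertices as well.

\section{Basic Properties of Circles}\label{sec:basic}
Throughout this section $G$ is geodetic. We first record two simple facts, which will be used without further mention.

\begin{observation}\label{obs:tie}
Let $u$ be a vertex. A midpoint is a tie point of $u$ if and only if the ends of its edge are equidistant from $u$. A tie point of $u$ is joined to $u$ by exactly two geodesics, which arrive from opposite sides, and every other point by exactly one. A path that starts at $u$ is a geodesic up to the first tie point of $u$ that it meets, and no further.
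\end{observation}
\begin{proof}
If $xy$ is an edge and $d(u,y)=d(u,x)+1$, then $[u,y]$ is $[u,x]$ followed by $xy$. So the edges outside $T_u$ are those with equidistant ends. A path from $u$ moves away from the root as long as it stays in $T_u$. On an edge outside $T_u$, the distance from $u$ increases up to the midpoint and then decreases.
\end{proof}

\begin{observation}\label{obs:convex}
A circle $C$ has odd length, so the antipode of a vertex is one of its tie points. Every geodesic between two points of $C$ lies in $C$, and every half of $C$ is a geodesic. If $C$ meets another circle, or a geodesic between two vertices, then the intersection is a geodesic of length less than $h(C)$, possibly a single vertex.
\end{observation}
\begin{proof}
Opposite vertices of an even circle would have two geodesics. A geodesic between points of $C$ either stays in one edge, or has its first and last vertices in $C$. In both cases it lies in $C$. Finally, each intersection in question is a proper subgraph of $C$ that contains the geodesic between any two of its vertices.
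\end{proof}

Circles arise from tie points. The following lemma is known, see \cite[Lemma 3.1]{EGPST} and \cite{EP}, and we include the short proof.

\begin{lemma}\label{lem:tie}
Let $f$ be a tie point of $u$, and let $p$ be the last common vertex of the two geodesics from $u$ to $f$. Their parts from $p$ to $f$ are the two halves of a circle.
\end{lemma}
\begin{proof}
These parts form a cycle $v_0v_1\cdots v_{2k}$ in which both arcs of length $k$ that start at $v_0=p$ are geodesics. It is enough to deduce the same for $v_1$, since we can then continue around the cycle. Indices are taken mod $2k+1$. Clearly $d(v_1,v_{k+1})\ge k-1$, and equality would give a second geodesic from $v_0$ to $v_{k+1}$, through $v_1$. So $d(v_1,v_{k+1})=k$. Therefore $d(v_1,v_{k+2})\ge k-1$, and equality would give a second geodesic from $v_1$ to $v_{k+1}$, through $v_{k+2}$. So $d(v_1,v_{k+2})=k$ as well.
\end{proof}

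We come to the main tool, which is illustrated in Figure~\ref{fig:tetra}.

\begin{lemma}\label{lem:tetra}
Let $v$ be a vertex of a circle $C$ and let $m$ be its antipode. Let $\Gamma$ be a geodesic from $v$ to a point $y$ that starts along an edge not in $C$, and suppose that $d(m,y)<d(m,v)+d(v,y)$. Let $f$ be the last point of $\Gamma$ for which $d(m,f)=d(m,v)+d(v,f)$. Then $f$ is a midpoint. Moreover, there are vertices $p_1,p_2\ne v$, one on each half of $C$ from $v$ to $m$, and circles $C_1,C_2$ such that:
\begin{enumerate}[(a)]
\item $[p_i,v]$ followed by the part of $\Gamma$ from $v$ to $f$ is a half of $C_i$. In particular, $f$ is a tie point of $p_i$.
\item $C_i\cap C=[v,p_i]$.
\item The arc of $C$ from $p_1$ through $m$ to $p_2$ is a geodesic. Hence $d(v,p_1)+d(v,p_2)>h(C)$.
\item $C\cup C_1\cup C_2$ is a subdivision of $K_4$ whose four triangles are circles.
\end{enumerate}
\end{lemma}

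\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.95]
\draw[thick] (0,0) circle (2);
\coordinate (v) at (270:2);
\coordinate (p) at (135:2);
\coordinate (q) at (45:2);
\coordinate (w) at (0,.35);
\draw[thick] (v)--(w)--(p);
\draw[thick] (w)--(q);
\fill (v) circle (2.5pt) node[below] {$v$};
\fill (p) circle (2.5pt) node[above left] {$p_1$};
\fill (q) circle (2.5pt) node[above right] {$p_2$};
\fill (w) circle (2.5pt) node[below right] {$w$};
\draw[fill=white] (0,2) circle (2.5pt);
\draw[fill=white] (0,-.85) circle (2.5pt);
\node at (0,2.3) {$m$};
\node at (.3,-.85) {$f$};
\node at (-1.1,-.2) {$C_1$};
\node at (1.15,-.2) {$C_2$};
\node at (0,1.25) {$C_0$};
\node at (2.35,-.7) {$C$};
\end{tikzpicture}
\caption{The four circles of Lemma~\ref{lem:tetra}. The points $m$ and $f$ are midpoints.}
\label{fig:tetra}
\end{figure}

\begin{proof}
Note that $\Gamma$ meets $C$ only at $v$. Let $m_1m_2$ be the edge of $m$, and let $W_i$ be the path $[m_i,v]$ followed by $\Gamma$. A point $z\in\Gamma$ satisfies $d(m,z)=d(m,v)+d(v,z)$ exactly when both $W_1$ and $W_2$ are geodesics up to $z$. As $f\ne y$, one of these paths, say $W_1$, stops being a geodesic at $f$. So $f$ is a tie point of $m_1$.

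We claim that $f$ is also a tie point of $m_2$. Let $f^+$ be the vertex half a unit beyond $f$ in the direction of $\Gamma$. Then $d(m_1,f^+)=d(m_1,f)-\frac12$, and $d(m_1,f)=d(m_2,f)$. There are therefore two walks of length $d(m_2,f)+\frac12$ from $m_2$ to $f^+$. One follows $W_2$ through $f$, and the other starts with the edge $m_2m_1$. By uniqueness neither is a geodesic. Since the first is a geodesic up to $f$, the claim follows.

Apply Lemma~\ref{lem:tie} to $m_i$ and $f$, and let $p_i$ and $C_i$ be the resulting vertex and circle. The geodesic $\Gamma$ continues past $f$, so $f$ is not a tie point of $v$. Hence $p_i$ comes strictly before $v$ on $W_i$, which proves (a).

The path $C_i\cap C$ contains $[v,p_i]$ and ends at $v$. The other half of $C_i$ is the final part of a geodesic from $m_i$ to $f$. It cannot turn back at $p_i$ toward $m_i$, and it cannot pass through $m_{3-i}$, because $d(m_1,f)=d(m_2,f)$. So it leaves $C$ at $p_i$, proving (b).

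The vertex $f^+$ lies on both $C_1$ and $C_2$, so by (b) it is not on $C$. It is equidistant from $m_1$ and $m_2$, so $m$ is one of its tie points. The geodesic $[f^+,m_i]$ runs along $C_i$, first meets $C$ at $p_i$, and then follows $C$. Thus the last common vertex $w$ of $[f^+,m_1]$ and $[f^+,m_2]$ is not on $C$. By Lemma~\ref{lem:tie}, the paths $[w,p_1]$, $[w,p_2]$ and the arc from $p_1$ through $m$ to $p_2$ form a circle $C_0\ne C$. This arc equals $C_0\cap C$, which gives (c). The same description gives (d), with branch vertices $v,p_1,p_2,w$.
\end{proof}

We will mostly take $\Gamma$ along a second circle. In that case more can be said about $C_1$.

\begin{lemma}\label{lem:two}
Let $C$ and $D$ be distinct circles with $C\cap D=[a,v]$, where $a\ne v$. Let $\Gamma$ be the half of $D$ that starts at $v$ and does not contain $a$. Then Lemma~\ref{lem:tetra} applies. Number its circles so that $p_1$ and $a$ are on the same half of $C$ from $v$ to $m$. Then one of the following holds:
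\begin{enumerate}[(i)]
\item $C_1$ contains $[v,a]$ and the next edge of $C$ beyond $a$.
\item $C_1=D$, $p_1=a$, and $f$ is the antipode of $a$ in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y$ is the far end of $\Gamma$, then
\[
d(m,y)\le d(m,a)+d(a,y)=h(C)+h(D)-2d(a,v)<d(m,v)+d(v,y),
\]
as Lemma~\ref{lem:tetra} requires. If (i) fails, then $p_1\in[v,a]$, so both $p_1$ and $f$ lie on $D$. Since $C_1$ consists of two geodesics between these points, $C_1=D$. Then $[v,p_1]=C\cap D$, and (ii) holds.
\end{proof}

We refer to this step as applying Lemma~\ref{lem:two} {\em to $C$ at $v$ along $D$}. Both of the resulting circles leave $v$ along $\Gamma$. Their other edges at $v$ are the two edges of $C$.

\begin{proposition}\label{prop:corner}
In a geodetic block, every two edges with a common vertex lie on a circle. If the block has no $K_t$ minor, then all its degrees are at most $t-2$.
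\end{proposition}
\begin{proof}
Fix a vertex $v$, and call two edges at $v$ {\em related} if some circle contains both. Let $e_1,e_2,e_3$ be distinct edges at $v$, where $e_1,e_2$ lie on a circle $C$ and $e_2,e_3$ on a circle $D$. Apply Lemma~\ref{lem:two} to $C$ at $v$ along $D$. The circle $C_2$ contains $e_1$ and $e_3$, so the relation is transitive.

Each edge at $v$ leads to one component of $T_v-v$. By Lemma~\ref{lem:tie} and Observation~\ref{obs:convex}, two distinct edges at $v$ are related exactly when an edge of $G$ joins their components. Since $G-v$ is connected, transitivity implies that all pairs are related. So these components and $\{v\}$ are the branch sets of a $K_{\deg(v)+1}$ minor.
\end{proof}

These lemmas already yield the planar theorem. We give the argument as an illustration, although it is not needed later. A set of vertices is {\em convex} if it contains the vertices of $[u,v]$ whenever it contains $u$ and $v$.

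\begin{proposition}\label{prop:convex}
No convex set of vertices separates a geodetic block.
\end{proposition}
\begin{proof}
We first show that if $Y\ne V(G)$ is convex, then every edge lies on a circle that has a vertex outside $Y$. By Proposition~\ref{prop:corner} this is true of any edge with an end outside $Y$. Suppose that $e$ lies on such a circle $C$, and that an edge $e'\notin C$ meets $e$ at $v$. Apply Lemma~\ref{lem:two} to $C$ at $v$ along a circle through $e$ and $e'$. Both $C_1$ and $C_2$ contain $e'$. If both lay in $Y$, then so would $C=[v,p_1]\cup[p_1,p_2]\cup[p_2,v]$. So the property spreads to all edges.

Now suppose that $Y$ is convex and that $X$ is one of several components of $G-Y$. Then $Y\cup X$ is convex, so some circle $C$ meets both $X$ and another component. But $C$ meets $Y$ in a connected set, so $C-Y$ is connected, a contradiction.
\end{proof}

\begin{corollary}[\cite{SW}]
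A planar geodetic block is an odd cycle or a subdivision of $K_4$.
\end{corollary}
\begin{proof}
If $G$ has an essential vertex, then Proposition~\ref{prop:corner} and Lemma~\ref{lem:two} give a subdivision $K$ of $K_4$ whose triangles are circles. In a plane drawing of $G$, each face of $K$ is bounded by one of these circles, which has a vertex of $K$ on its other side. A circle has no chords and does not separate $G$. So all four faces are empty, and $G=K$.
\end{proof}

\section{Circles Have Few Essential Vertices}\label{sec:circle}
In this section and the next, $G$ is a geodetic block with no $K_t$ minor and $\mu=\mu(t)$.

\begin{theorem}\label{thm:circle}
Every circle in $G$ has at most $864\mu^2$ essential vertices.
\end{theorem}

We first explain how circles through a common edge give rise to minors. Fix an edge $e$, and call its ends left and right. A circle through $e$ consists of a {\em left half} and a {\em right half}, which run from the midpoint of $e$ to its antipode. The vertices of all left halves, with the antipodes omitted, span a subtree of the shortest path tree of the left end of $e$. We call it the {\em left tree}. The vertices of all right halves, antipodes included, likewise span the {\em right tree}, rooted at the right end of $e$. The two trees are disjoint, since the vertices of the left tree are strictly closer to the left end of $e$ and those of the right tree are not.

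Let $A$ and $B$ be sets of vertices in the left and right tree, respectively. A circle through $e$ {\em links} $a\in A$ with $b\in B$ if $a$ is the last vertex of $A$ on its left half and $b$ is the last vertex of $B$ on its right half.

\begin{lemma}\label{lem:link}
At most $\mu(|A|+|B|)$ pairs are linked.
\end{lemma}
\begin{proof}
Assign each vertex of the left tree to the last vertex of $A$, if there is one, on the path to it from the root. Do the same with $B$ in the right tree. The resulting classes are connected and disjoint. If a circle links $a$ with $b$, then the last edge of its left half joins their classes. So the bipartite graph of linked pairs is a minor of $G$.
\end{proof}

\begin{corollary}\label{cor:arcs}
Let $z_1,\dots,z_{2s}$ be distinct vertices, in this order, on an arc $P$ of a circle $Z$. There are at most $2\mu s$ pairs $i\le s<j$ for which some circle meets $Z$ exactly in the part of $P$ from $z_i$ to $z_j$.
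\end{corollary}
\begin{proof}
Let $e$ be an edge of $P$ between $z_s$ and $z_{s+1}$. Let $A$ and $B$ consist of those $z_i$, $i\le s$, and those $z_j$, $j>s$, that occur in such pairs. Each of these pairs is linked.
\end{proof}

Let $Z$ be a circle through $e$. Any other circle through $e$ meets $Z$ in a geodesic that contains $e$. We call the left end of this geodesic the {\em left exit} of that circle. Most of the work goes into the next lemma.

\begin{lemma}\label{lem:exits}
The circles through $e$ have at most $108\mu^2$ distinct left exits on $Z$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_k$ be the left exits, listed from left to right, so that $a_k$ is the nearest to $e$. For each $i$ choose a circle $D_i$ through $e$ with left exit $a_i$. When $i<j$, the left end of $D_i\cap D_j$ is $a_j$.

Walk along $D_i$ from $a_i$ through $e$, and let $c_i$ be the first vertex at which the distance walked exceeds $h(D_i)$. This vertex is on the right half of $D_i$. We have
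\begin{equation}\label{eq:c}
c_j\notin D_i\qquad\text{whenever } i<j,
\end{equation}
for otherwise $D_i\cap D_j$ would contain more than half of $D_j$. In particular the $c_i$ are distinct. Write $i\prec j$ if $c_i$ is a proper ancestor of $c_j$ in the right tree. By \eqref{eq:c}, $i\prec j$ implies $i<j$. We show that in this partial order antichains have at most $8\mu+1$ elements and chains have at most $8\mu+4$. It then follows that $k\le(8\mu+1)(8\mu+4)\le108\mu^2$.

\medskip
\noindent{\bf Antichains.} Take an antichain of size $2s$ and renumber it $1,\dots,2s$, preserving the order of the indices. For $i\le s<j$, apply Lemma~\ref{lem:two} to $D_i$ at $a_j$ along $D_j$. Both resulting circles contain the edge by which $D_j$ leaves $Z$ at $a_j$. From $a_j$, the circle $C_1$ follows $D_i$ to the right as far as $p_1$, and $C_2$ follows $D_i$ to the left as far as $p_2$. There are two cases.
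\begin{itemize}
\item The vertex $p_2$ is strictly beyond $a_i$. Then $C_2$ leaves $Z$ at $a_i$ together with $D_i$, so $C_2\cap Z=[a_i,a_j]$. By Corollary~\ref{cor:arcs} this happens for at most $2\mu s$ pairs.
\item The vertex $p_2$ lies in $[a_i,a_j]$. By Lemma~\ref{lem:tetra}(c), the arc of $D_i$ from $a_i$ through $a_j$ to $p_1$ is longer than $h(D_i)$. So $C_1$ follows $D_i$ from $a_j$ through $e$ at least to $c_i$. Take $A=\{a_{s+1},\dots,a_{2s}\}$ and $B=\{c_1,\dots,c_s\}$. As $B$ is an antichain in the right tree, $C_1$ links $a_j$ with $c_i$. By Lemma~\ref{lem:link} this happens for at most $2\mu s$ pairs.
\end{itemize}
Therefore $s^2\le4\mu s$, which gives the bound on antichains.

\medskip
\noindent{\bf Chains.} Take a chain of size $2s+1$ and renumber it $1\prec\dots\prec2s+1$. Let $R$ be the right half of $D_{2s+1}$. It passes through $c_1,\dots,c_{2s+1}$ in this order. For $i\le2s$ let $b_i$ be the vertex at which $D_i$ leaves $R$. By \eqref{eq:c}, the order along $R$ satisfies
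\[
c_i\le b_i<c_{i+1}.
\]
Consequently $D_i\cap D_j=[a_j,b_i]$ for $i<j\le2s$. For $i\le s<j\le2s$, apply Lemma~\ref{lem:two} to $D_j$ at $b_i$ along $D_i$.

In outcome (i), the circle $C_1$ contains $[a_j,b_i]$, leaves $Z$ at $a_j$ along $D_j$, and leaves $R$ at $b_i$ along $D_i$. With $A=\{a_{s+1},\dots,a_{2s}\}$ and $B=\{b_1,\dots,b_s\}$, it links $a_j$ with $b_i$. So at most $2\mu s$ pairs have outcome (i).

In outcome (ii), write $f_{ij}$, $p_{ij}$ and $C_{ij}$ for $f$, $p_2$ and $C_2$. The point $f_{ij}$ is the antipode of $a_j$ in $D_i$, so it lies on $D_i$ at distance
\begin{equation}\label{eq:f}
h(D_i)-d(a_j,b_i)
\end{equation}
beyond $b_i$. The circle $C_{ij}$ follows $D_j$ to the right from $b_i$ to $p_{ij}$. Since $p_1=a_j$, Lemma~\ref{lem:tetra}(c) shows that $p_{ij}$ is at or beyond $c_j$.

Suppose that $(i,j)$ and $(i,j')$ both have outcome (ii), where $j<j'$. We claim that $p_{ij}$ is strictly beyond $b_j$. If not, then $p_{ij}$ lies on $R$ between $b_i$ and $c_{j'}$. Consider the half of $C_{ij'}$ that runs from $p_{ij'}$ through $b_i$ to $f_{ij'}$. It passes through $c_{j'}$ and then through $p_{ij}$. The quantity \eqref{eq:f} strictly increases with $j$, so this half later passes through $f_{ij}$ and continues past it. It is a geodesic, whereas $f_{ij}$ is a tie point of $p_{ij}$. This contradiction proves the claim.

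So for each $i$, and for all but at most one of the $j$ with outcome (ii), the circle $C_{ij}$ leaves $R$ at $b_j$ along $D_j$. It also leaves $R$ at $b_i$ along $D_i$, and so $C_{ij}\cap D_{2s+1}=[b_i,b_j]$. By Corollary~\ref{cor:arcs}, at most $2\mu s+s$ pairs have outcome (ii). Altogether $s^2\le4\mu s+s$, which gives the bound on chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $Z$ be a circle with $n$ essential vertices and let $v$ be one of them. By Proposition~\ref{prop:corner}, some circle $D$ contains exactly one of the two edges of $Z$ at $v$. Apply Lemma~\ref{lem:two} to $Z$ at $v$ along $D$. By Lemma~\ref{lem:tetra}(b) and (c), we obtain a circle that meets $Z$ in an arc $I_v$ which has $v$ as an end and contains more than a quarter of the edges of $Z$.

At least $n/2$ of the arcs $I_v$ run from $v$ in the same direction around $Z$, and we call that direction right. Some edge $e$ of $Z$ lies in at least $n/8$ of these arcs. The corresponding circles pass through $e$ and have distinct left exits. So $n/8\le108\mu^2$ by Lemma~\ref{lem:exits}.
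\end{proof}

\section{Few Circles Cover a Geodesic}\label{sec:cover}
Theorem~\ref{thm:circle} leaves open the possibility that $G$ is a long chain of small circles. We now rule this out.

\begin{theorem}\label{thm:cover}
Every geodesic between two vertices of $G$ is contained in the union of at most $t$ circles.
\end{theorem}

The plan is to cover the geodesic greedily, and to carry every circle of the cover forward through all the later ones. The orbits of different circles never merge, and they supply the branch sets of a clique minor.

Fix a geodesic $\gamma$ between two vertices. By Proposition~\ref{prop:corner} we may assume that it has at least two edges. We draw it from left to right, order its vertices accordingly, and denote its right end by $\eta$. The {\em trace} of a circle is its intersection with $\gamma$. A circle {\em passes} an inner vertex $x$ of $\gamma$ if it contains both edges of $\gamma$ at $x$. By Proposition~\ref{prop:corner}, every inner vertex is passed by some circle.

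Let $x_1$ be the second vertex of $\gamma$. Given $x_k\ne\eta$, choose a circle $L_k$ that passes $x_k$, whose trace reaches as far right as possible and, subject to this, as far left as possible. Denote this trace by $[\ell_k,x_{k+1}]$, and let $\tau_{k+1}$ be the edge of $L_k$ at $x_{k+1}$ that is not in $\gamma$. The process ends with $x_{n+1}=\eta$, and $L_1,\dots,L_n$ cover $\gamma$. Since $L_{k+1}$ reaches beyond $x_{k+1}$, it does not pass $x_k$. Thus
\begin{equation}\label{eq:order}
\ell_k<x_k\le\ell_{k+1}<x_{k+1}\qquad(1\le k<n).
\end{equation}

Let $C$ be a circle with trace $[a,q]$, where $a<q$, and let $m$ be the antipode of $q$ in $C$. We say that $C$ is {\em rooted} if
\[
d(m,\eta)=d(m,q)+d(q,\eta).
\]
In that case $C$ consists of two paths that descend from $q$ in the tree $T_\eta$, and of the edge of $m$, which joins their lower ends.

\begin{lemma}\label{lem:rooted}
Let $C$ be a circle with trace $[a,q]$, where $a<q$.
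\begin{enumerate}[(a)]
\item If $C$ is not rooted, then some circle passes $q$ and contains both $[a,q]$ and the edge by which $C$ leaves $\gamma$ at $a$.
\item Suppose that $C$ is rooted. Let $D$ be a circle that contains an edge of $C$ at $q$, and whose trace continues from $q$ to a right end $q'>q$. Apply Lemma~\ref{lem:two} to $C$ at $q$ along $D$. Then both $C_1$ and $C_2$ contain $[q,q']$ and the next edge of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{lem:tetra} with $v=q$ and $\Gamma=[q,\eta]$, and let $p_1$ be on the half of $C$ that contains $a$. The point $f$ is a tie point of $p_1$, and $\gamma$ continues past $f$. So $p_1\notin[a,q]$, and $C_1$ is as required.

(b) Every point $z\in[q,q']$ satisfies $d(m,z)=d(m,q)+d(q,z)$. As $f$ is a midpoint, it lies strictly beyond $q'$ on $D$.
\end{proof}

Each $L_k$ is rooted, since otherwise part (a) would give a circle that passes $x_k$ and reaches beyond $x_{k+1}$. This has the following consequence.

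\begin{lemma}\label{lem:barrier}
For $2\le k\le n$, no circle that contains $\tau_k$ and $[x_k,x_{k+1}]$ continues along $\gamma$ beyond $x_{k+1}$.
\end{lemma}
\begin{proof}
Suppose that $D$ is such a circle, and apply Lemma~\ref{lem:rooted}(b) to $L_{k-1}$ and $D$ at $q=x_k$. One of the two resulting circles contains the edge of $\gamma$ to the left of $x_k$. It passes $x_k$ and reaches beyond $x_{k+1}$, contrary to the choice of $L_k$.
\end{proof}

For $2\le k\le n$ let $\mathcal S_k$ be the set of circles that contain $\tau_k$, $[x_k,x_{k+1}]$ and $\tau_{k+1}$, and let $\mathcal S_1=\emptyset$. Put $\mathcal F_k=\mathcal S_k\cup\{L_k\}$. Note that $L_k\notin\mathcal S_k$, because $L_k$ passes $x_k$. By Lemma~\ref{lem:rooted}(a) and Lemma~\ref{lem:barrier}, every circle in $\mathcal F_k$ is rooted. Let $V_k$ be the set of vertices whose geodesic to $\eta$ uses the edge $\tau_{k+1}$. These geodesics first meet $\gamma$ at $x_{k+1}$, so the sets $V_k\cup\{x_{k+1}\}$ are pairwise disjoint.

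\begin{lemma}\label{lem:carry}
For $1\le k<n$ there are an injection $\Phi:\mathcal F_k\to\mathcal S_{k+1}$ and vertices $u(S)\in V_k$, $S\in\mathcal F_k$, with the following properties.
\begin{enumerate}[(a)]
\item $u(S)$ lies on the half of $S$ that starts at $x_{k+1}$ with $\tau_{k+1}$. It also lies on the half of $\Phi(S)$ that starts at $x_{k+2}$ and runs through $x_{k+1}$.
\item If $S\ne S'$, then $u(S')$ is neither equal to $u(S)$ nor an ancestor of it in $T_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\in\mathcal F_k$. By \eqref{eq:order}, $S$ contains $[\ell_{k+1},x_{k+1}]$. Let $g$ be the edge of $S$ that extends this path beyond $\ell_{k+1}$. Either $g$ is an edge of $\gamma$, or else $\ell_{k+1}=x_k$ and $g=\tau_k$. In both cases,
\begin{equation}\label{eq:g}
\text{no circle contains both $g$ and $[\ell_{k+1},x_{k+2}]$.}
\end{equation}
This follows from the choice of $L_{k+1}$ in the first case, and from Lemma~\ref{lem:barrier} in the second. In particular $g\notin L_{k+1}$, and so $S\cap L_{k+1}=[\ell_{k+1},x_{k+1}]$.

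Apply Lemma~\ref{lem:two} to $S$ at $x_{k+1}$ along $L_{k+1}$. By Lemma~\ref{lem:rooted}(b), both $C_1$ and $C_2$ contain $[x_{k+1},x_{k+2}]$ and $\tau_{k+2}$. So \eqref{eq:g} excludes outcome (i). Therefore $p_1=\ell_{k+1}$, and $f$ is the antipode of $\ell_{k+1}$ in $L_{k+1}$. The crucial point is that neither $p_1$ nor $f$ depends on $S$.

Define $\Phi(S)=C_2$ and $u(S)=p_2$. The circle $C_2$ contains $\tau_{k+1}$, so it belongs to $\mathcal S_{k+1}$. The vertex $u(S)$ is on the half of $S$ that starts with $\tau_{k+1}$, and since $S$ is rooted, $u(S)\in V_k$. One half of $\Phi(S)$ runs from $f$ through $x_{k+2}$ and $x_{k+1}$ to $u(S)$. This proves (a).

By Lemma~\ref{lem:tetra}(c), $S$ is the union of the three geodesics between $\ell_{k+1}$, $x_{k+1}$ and $u(S)$. So $u(S)$ determines $S$. In turn, $\Phi(S)$ determines $u(S)$ as the antipode of $f$. Hence $\Phi$ is injective.

Finally, suppose that $u(S')$ lies on $[u(S),\eta]$. As $u(S')\in V_k$, it lies on $[u(S),x_{k+1}]\subseteq\Phi(S)$. The circle $\Phi(S')$ consists of two geodesics between $u(S')$ and $f$, which are both points of $\Phi(S)$. So $\Phi(S')=\Phi(S)$ and $S'=S$, proving (b).
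\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We construct a $K_{n-1}$ minor, which shows that $n\le t$. For $1\le k<n$ and $S\in\mathcal F_k$, let $X(S)\subseteq V_k$ consist of $u(S)$ and all its descendants in $T_\eta$. Let $Y_k$ be the set of vertices on the paths $[x_{k+1},u(S)]$, $S\in\mathcal F_k$, with the ends $u(S)$ removed. By Lemma~\ref{lem:carry}(b), and since the sets $V_k\cup\{x_{k+1}\}$ are disjoint, all the sets $X(S)$ and $Y_k$ are connected and pairwise disjoint. Also, $Y_k$ is adjacent to $X(S)$ for every $S\in\mathcal F_k$.

Let $k<n-1$ and $S\in\mathcal F_k$. The circle $\Phi(S)$ is rooted, so it consists of two paths that descend from $x_{k+2}$ in $T_\eta$ and an edge between their lower ends. By Lemma~\ref{lem:carry}(a), one of these paths contains $u(S)$ and the other contains $u(\Phi(S))$. That edge therefore joins $X(S)$ to $X(\Phi(S))$.

It follows that for $1\le i<n$ the set
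\[
B_i=Y_i\cup X(L_i)\cup X(\Phi(L_i))\cup\dots\cup X(\Phi^{\,n-1-i}(L_i))
\]
is connected. Since $\Phi$ is injective and no $L_k$ is in its image, the circles $\Phi^{k-i}(L_i)$, $i\le k$, are distinct members of $\mathcal F_k$. So the $B_i$ are disjoint. For $i<j$, the set $Y_j\subseteq B_j$ is adjacent to $X(\Phi^{j-i}(L_i))\subseteq B_i$. Thus $B_1,\dots,B_{n-1}$ are the branch sets of a clique minor.
\end{proof}

\section{Geodetic Blocks in Minor-Closed Classes}\label{sec:structure}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $t\ge4$, and let $G$ be a $2$-connected geodetic graph with no $K_t$ minor. Every geodesic between two vertices of $G$ contains at most $N=864\,t\mu(t)^2=O(t^3\log t)$ essential vertices. The whole graph has at most $t^N=2^{O(t^3\log^2t)}$ essential vertices, each of degree at most $t-2$.
\end{theorem}
\begin{proof}
The first statement combines Theorems~\ref{thm:circle} and~\ref{thm:cover} with \eqref{eq:KT}, and the degree bound is Proposition~\ref{prop:corner}. Fix an essential vertex $r$, if there is one. An essential vertex $v$ is determined by the sequence of edges along which $[r,v]$ leaves the essential vertices that precede $v$. This sequence has fewer than $N$ terms. So there are at most $\sum_{i<N}(t-2)^i\le t^N$ essential vertices.
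\end{proof}

\begin{corollary}\label{cor:finite}
A proper minor-closed class contains only finitely many geodetic blocks up to homeomorphism, and only finitely many geodetic blocks of minimum degree at least $3$.
\end{corollary}

Equivalently, in any infinite family of pairwise non-homeomorphic geodetic blocks, every graph is a minor of all but finitely many members.

It remains to say which subdivisions occur. Let $H$ be a loopless multigraph and let $\ell$ be a vector of positive integers indexed by $E(H)$. Denote by $H(\ell)$ the result of replacing each edge $e$ by a path of length $\ell_e$. A {\em linear family} is a set of graphs of the form
\[
\{H(\ell^0+n_1\ell^1+\dots+n_s\ell^s):\ n_1,\dots,n_s\in\N\},
\]
where $\N=\{0,1,\dots\}$, the vectors $\ell^0,\dots,\ell^s\in\N^{E(H)}$ are fixed, and $\ell^0$ is positive. The planar geodetic blocks form two linear families, the odd cycles and the subdivisions of $K_4$ from Section~\ref{sec:examples}.

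\begin{theorem}\label{thm:families}
For every proper minor-closed class $\mathcal C$, the geodetic blocks in $\mathcal C$ form a finite union of linear families.
\end{theorem}

We use a theorem of Ginsburg and Spanier.

\begin{theorem}[\cite{GS}]\label{thm:GS}
A subset of $\N^d$ is definable by a first-order formula over $(\N,+,<)$ if and only if it is a finite union of sets of the form $\ell^0+\N\ell^1+\dots+\N\ell^s$. Such a representation can be computed from the formula.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
By Theorem~\ref{thm:main}, there is a finite list of $2$-connected loopless multigraphs such that every geodetic block in $\mathcal C$ is a subdivision of one of them. Fix $H$ in this list. By Theorem~\ref{thm:GS} it suffices to show that the set $\Lambda_H$ of those $\ell$ for which $H(\ell)$ is simple, geodetic and in $\mathcal C$ is definable.

Simplicity says that no two parallel edges of $H$ both have length $1$. A vertex of $H(\ell)$ is either a vertex of $H$ or a pair $(e,i)$ with $0<i<\ell_e$. The paths between two vertices of $H(\ell)$ fall into finitely many types, according to the route that they take in $H$. The length of each type is a linear function of $\ell$ and of the positions $i,j$ of the two vertices. (For two vertices on the same edge we treat $i<j$ and $j<i$ separately.) So the statement that for all positions one route is strictly shorter than all the others is a first-order formula.

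Finally, consider the set of $\ell$ for which $H(\ell)$ is simple and not in $\mathcal C$. It is closed upward, since shortening a path is a contraction. By Dickson's lemma it has finitely many minimal elements, so it too is definable.
\end{proof}

\section{Algorithmic Consequences}
\begin{theorem}\label{thm:alg}
Fix a proper minor-closed class $\mathcal C$. It can be decided in linear time whether a given graph is a geodetic graph all of whose blocks are in $\mathcal C$. In particular, it can be decided in linear time whether a graph from $\mathcal C$ is geodetic.
\end{theorem}
\begin{proof}
We work in the usual unit-cost model. Check connectivity, find the blocks, and suppress the vertices of degree $2$ in each block, recording the lengths of the suspended paths. This takes linear time. Trivial blocks are handled directly, and a cycle is treated as a subdivided triangle. Each $2$-connected block must be $H(\ell)$ for some $H$ in the finite list from the proof of Theorem~\ref{thm:families}, with $\ell\in\Lambda_H$. By Presburger's quantifier elimination, $\Lambda_H$ is given by a fixed Boolean combination of linear inequalities and congruences. So each block needs a bounded number of further operations.
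\end{proof}

When $\mathcal C$ is the class of $K_t$-minor-free graphs, $t\ge4$, or the class of graphs that embed in a given surface, the membership of $H(\ell)$ in $\mathcal C$ depends only on $H$. Theorem~\ref{thm:main} bounds the size of $H$, and Theorem~\ref{thm:GS} is effective. So for these classes an algorithm can produce the complete list of linear families. It is far too slow to run in practice.

\section{Open problems}
The most evident gap is between the quadratic example of Section~\ref{sec:examples} and the exponential bound of Theorem~\ref{thm:main}. Our only exponential loss occurs in the last step, from a single geodesic to the whole tree $T_r$.

\begin{open}
Does a geodetic block with no $K_t$ minor have only $O(t^2)$ essential vertices? Is there at least a polynomial bound?
\end{open}

\begin{open}
Is the number of essential vertices of a geodetic block at most linear in its genus?
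\end{open}

\begin{open}
Write out the linear families for the projective plane, for the torus, and for graphs with no $K_6$ minor.
\end{open}

By Corollary~\ref{cor:finite}, few graphs in a proper minor-closed class have any geodetic subdivision. For a general graph this property is decidable, by the proof of Theorem~\ref{thm:families}.

\begin{open}
What is the complexity of deciding whether a given graph has a geodetic subdivision?
\end{open}

\end{document}
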